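\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
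\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Topological Noetherianity for infinite powers\\
of extremal weight modules\\ over infinite rank classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite product of infinite rank general linear, spin, and
symplectic groups, and let $M$ be a finite direct sum of extremal weight
modules of bounded extremal weight. We prove that the space of infinite
sequences in $M^{*}$ is Noetherian up to $G$ and permutations of the terms.
The levels are arbitrary in characteristic zero. For tensor modules,
infinite wedges, and spin modules, the theorem holds in every
characteristic. This answers two questions of Danelon. It extends the theorem
of Chiu, Danelon, Draisma, Eggermont, and Farooq on powers of $GL$-varieties
to modules of nonzero level and to positive characteristic.
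\end{abstract}

\section{Introduction.}

Let $G$ be an infinite rank classical group over an algebraically closed field
$k$, and let $M$ be a $G$-module. The full dual $M^{*}$ carries the Zariski
topology defined by $\Sym(M)$. A space is said to be Noetherian up to a group
if every descending chain of closed stable subsets terminates. In \cite{Dr},
Draisma proved that $M^{*}$ is Noetherian up to $GL_{\infty}$ when $M$ is a
polynomial representation of finite length. Eggermont and Snowden \cite{ES}
extended this to algebraic representations, that is, subquotients of finite
sums of tensor modules. Two modules of nonzero level have also been treated,
both in characteristic zero. Nekrasov \cite{Ne}, building on \cite{DE}, dealt
with the infinite wedge, and Chiu, Draisma, Eggermont, Seynnaeve, and Tairi
\cite{CDEST} dealt with the half-spin modules.

A stronger property is that the space $(M^{*})^{\BN}$ of sequences be
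Noetherian up to $\FS \times G$, where $\FS$ is the infinite symmetric group.
For finite-dimensional $M$ this goes back to Cohen \cite{Co}; see also
\cite{HS}. Chiu, Danelon, Draisma, Eggermont, and Farooq \cite{CDDEF} proved
it for polynomial representations in characteristic zero, and Danelon
\cite{Da} proved it for algebraic representations of a single classical group.
In \cite{Da} he asks whether powers of half-spin varieties are Noetherian up
to $\FS \times Spin_{\infty}$. He also asks whether Noetherianity holds when
$GL_{\infty} \times O_{\infty} \times Sp_{\infty}$ acts on a sum of algebraic
representations of the three factors.

In this paper we answer both questions affirmatively. Let $G$ be a finite
product of infinite rank general linear, spin, and symplectic groups, with
natural module $V$. For a bounded integral weight $\lambda$, let $V(\lambda)$
be the extremal weight module of extremal weight $\lambda$. Let $M$ be a
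subquotient of a finite direct sum of modules
$V(\lambda) \otimes V^{\otimes d}$. If $k$ has positive characteristic, we
assume that each $\lambda$ is minuscule; this still allows polynomial
representations, infinite wedges, and spin modules. Our main result
(Theorem~\ref{thm:main}) states that
\begin{center}
$(M^{*})^{\BN}$ is Noetherian up to $\FS \times G$.
\end{center}
Our second result (Theorem~\ref{thm:finite}) is a Helly-type consequence in
finite rank. A closed property of tuples of vectors that passes to subtuples
and to smaller rank can be tested on subtuples of one fixed length in one
fixed rank.

The starting point is the method of Naito and Sagaki \cite{NS} for tensor
products of extremal weight crystals. They exhaust the crystal of $V(\lambda)$
by crystals of finite rank. They compare consecutive ranks by inserting a
coordinate equal to the level, an operation that they realize inside the Weyl
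group \cite[\S\S4.3 and 5.3]{NS}. They also move supports out of the way, so
that a root operator acts on one tensor factor only \cite[\S4.2]{NS}. We apply
the same two moves to polynomial equations. Together they well-quasi-order the
leading variables of a $G$-stable prime ideal. This shows that such a prime is
generically finitely generated and generically flat over an arbitrary base
(Proposition~\ref{prop:key}). A minimal prime over an $\FS$-stable ideal need
not be $\FS$-stable, so a further argument is required for the powers. It uses
an ultraproduct, and flatness is what makes it work.

Several other ingredients are borrowed. Triangular sets and the proof of
Corollary~\ref{cor:acc} follow Ritt and Raudenbush \cite{Ri}; their argument
was applied to infinite-dimensional Lie algebras in \cite{LS}. The use of
Higman's lemma with increasing maps comes from \cite{Co,HS}. The symbols in
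\S\ref{sec:zero} are modelled on the formal theory of differential equations
\cite{Ma}, and we combine them with Howe's dual pairs \cite{Ho} and Hilbert's
averaging argument. Ultraproducts were used for related uniformity questions
in \cite{ESS}. None of the Noetherianity theorems quoted above is used.

The sections are arranged as follows. In \S\ref{sec:notation} we fix notation
and introduce insertions. In \S\ref{sec:prime} we state
Proposition~\ref{prop:key} and prove it for minuscule weights. In
\S\ref{sec:powers} we prove the two theorems. The proof of
Proposition~\ref{prop:key} for arbitrary levels is postponed to
\S\ref{sec:zero}.

\section{Basic notation for infinite rank classical groups.}
\label{sec:notation}

\subsection{Groups and weights.}

Let $\Omega$ be a disjoint union of finitely many countably infinite sets,
called its \emph{components}. Each component is assigned one of the types
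$\mathsf{A}$, $\mathsf{B}$, $\mathsf{C}$, $\mathsf{D}$. Let $V$ have a basis
consisting of $e_{j}^{\pm}$ for $j \in \Omega$, and one vector $e^{0}$ for
each component of type $\mathsf{B}$.

For finite $J \subset \Omega$, let $G_{J}$ be the product over the components
of $GL_{n}$, $Spin_{2n+1}$, $Sp_{2n}$, or $Spin_{2n}$, according to the type.
Here $n$ is the number of elements of $J$ in the component. This connected
group acts on $V$ in the usual way, and $e_{j}^{\pm}$ has weight
$\pm\ve_{j}$. In type $\mathsf{A}$, the $e_{j}^{+}$ span the standard module
and the $e_{j}^{-}$ span its dual. We set $G=\bigcup_{J}G_{J}$, and write
$u_{\alpha}(t)$ for the root subgroup of a root $\alpha$. All $G$-modules are
assumed to be rational over every $G_{J}$.

An integral weight is a function $\lambda:\Omega \to \frac12\BZ$,
$j \mapsto \lambda_{j}$, which on each component takes values in $\BZ$ or, in
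types $\mathsf{B}$ and $\mathsf{D}$ only, in $\frac12+\BZ$. We call $\lambda$
\emph{minuscule} if on each component one of the following holds:
\begin{itemize}
\item $\lambda$ vanishes;
\item the type is $\mathsf{B}$ or $\mathsf{D}$, and the values lie in
$\{\pm\frac12\}$;
\item the type is $\mathsf{A}$, and the values lie in $\{c,c+1\}$ for some
$c \in \BZ$.
\end{itemize}
In the last two cases, a \emph{flip} at $j$ replaces $\lambda_{j}$ by the
other permitted value.

\subsection{Extremal weight modules.}

Let $\lambda$ be a bounded integral weight, assumed minuscule if
$\operatorname{char}k>0$. Let $V_{J}(\lambda)$ be the simple $G_{J}$-module
with an extremal vector $v_{\lambda}$ of weight $\lambda|_{J}$. For
$J \subset J'$, the $G_{J}$-submodule of $V_{J'}(\lambda)$ generated by
$v_{\lambda}$ is $V_{J}(\lambda)$, and we set
$V(\lambda)=\bigcup_{J}V_{J}(\lambda)$. In characteristic zero, this is the
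classical counterpart of the modules studied in \cite{Kas,NS}. The coordinates
of its weights are bounded by $\sup_{j}|\lambda_{j}|$ in absolute value, and
$u_{\alpha}(t)$ fixes $v_{\lambda}$ if
$\pair{\lambda}{\alpha^{\vee}} \ge 0$.

If $\lambda$ is minuscule, then $V(\lambda)$ has a basis of weight vectors
$x_{\mu}$, indexed by the Weyl group orbit of $\lambda$. In every
characteristic,
\begin{equation}\label{eq:root}
u_{\alpha}(1)x_{\mu} \in x_{\mu}+k^{\times}x_{\mu+\alpha}
\quad \text{if } \pair{\mu}{\alpha^{\vee}}=-1,
\end{equation}
and $u_{\alpha}(t)$ fixes $x_{\mu}$ otherwise. Each $\mu$ arises from
$\lambda$ by finitely many flips. On a component of type $\mathsf{A}$, there
are as many upward flips as downward flips. These modules include the infinite
wedges and the spin and half-spin modules.

\begin{dfn}
A \emph{standard module} is a finite direct sum
\[
M=\bigoplus_{a}V(\lambda^{a}) \otimes V^{\otimes d_{a}},
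\]
where the $\lambda^{a}$ are bounded integral weights, all minuscule if
$\operatorname{char}k>0$.
\end{dfn}

\subsection{Insertion of coordinates.}

Given a standard module $M$, choose a partition
$\Omega=\Omega_{0} \sqcup \Omega_{1} \sqcup \dots \sqcup \Omega_{r}$ as
follows. The set $\Omega_{0}$ is finite and meets every component. Each
$\Omega_{c}$ with $c \ge 1$ is an infinite subset of one component, and all
the $\lambda^{a}$ are constant on it. We number each such $\Omega_{c}$ by the
positive integers.

For finite $J$, let $L_{J}=\prod_{c \ge 1}SL(\Omega_{c} \setminus J) \subset G$.
This is the subgroup generated by the $u_{\ve_{i}-\ve_{j}}(t)$ with $i \ne j$
in a common set $\Omega_{c} \setminus J$. Put $L=L_{\emptyset}$. An action of
$L$ is \emph{smooth} if every element is fixed by some $L_{J}$. The action on
$M$ is smooth, because $L_{J}$ fixes each $v_{\lambda^{a}}$ and commutes with
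$G_{J}$. Smoothness is preserved if we move finitely many more indices into
$\Omega_{0}$.

Let $\Pi$ be the set of maps $\pi:\Omega \to \Omega$ that fix $\Omega_{0}$
pointwise and restrict to strictly increasing maps
$\Omega_{c} \to \Omega_{c}$. Suppose that $x$ is fixed by $L_{J}$. Choose
$\gamma \in L$ with $\gamma e_{j}^{\pm}=e_{\pi(j)}^{\pm}$ for all $j \in J$;
a monomial matrix will do. We set $\pi x:=\gamma x$. Two choices of $\gamma$
differ by an element of $L_{J}$, so $\pi$ acts on every smooth $L$-module and
$L$-algebra. By construction,
\begin{equation}\label{eq:local}
\text{on every finite subset, $\pi$ agrees with an element of $L$.}
\end{equation}
On the weights of $V(\lambda^{a})$, the map $\pi$ inserts new coordinates
equal to the constant value of $\lambda^{a}$ on $\Omega_{c}$. This is the row
insertion of \cite[\S5]{NS}.

Let $\Theta$ be a finite set. We well-order $\Omega \times \Theta$ first by
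$c$, then by position in $\Omega_{c}$, and then by $\Theta$, using any orders
on $\Omega_{0}$ and $\Theta$. For finite subsets $v$, $v'$ of
$\Omega \times \Theta$, write $v<v'$ if the largest element of their symmetric
difference lies in $v'$. This is a well-order that refines inclusion. It is
preserved by $\Pi$, and by adjoining a set disjoint from both $v$ and $v'$.
We also write
\[
v \preceq v' \quad \text{if} \quad
\pi(v)=v' \cap (\pi(\Omega) \times \Theta) \text{ for some } \pi \in \Pi.
\]

\begin{lem}\label{lem:higman}
The relation $\preceq$ is a well-quasi-order.
\end{lem}

\begin{proof}
There are finitely many possibilities for $v$ over $\Omega_{0}$. Over
$\Omega_{c}$, we read $v$ as a word in the finite alphabet of subsets of
$\Theta$, ending at its last nonempty letter. Higman's lemma \cite{Hi} says
that words in a finite alphabet are well-quasi-ordered by the subword
relation. A subword embedding extends to a suitable increasing map
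$\Omega_{c} \to \Omega_{c}$, by sending all later positions beyond the end of
the longer word. Finally, a finite product of well-quasi-orders is a
well-quasi-order.
\end{proof}

We regard each $e^{0}$ as attached to an index of $\Omega_{0}$ in its
component. The basis of $V$ is then indexed by a $\Pi$-stable subset of
$\Omega \times \{+,-,0\}$.

\section{Stable prime ideals.}
\label{sec:prime}

In this section, $M$ is a standard module and $R=\Sym(M)$. A
\emph{$G$-domain} is a commutative $k$-domain with a rational and smooth
action of $G$, or the field of fractions of such a domain. The group $G$ acts
diagonally on $B \otimes R$ for a $G$-domain $B$. For
$F \subset B \otimes R$, let $\{F\}$ denote the radical of the ideal generated
by $G \cdot F$.

\subsection{Generic structure of a stable prime.}

\begin{lem}\label{lem:core}
The ideal $\{F\}$ is the intersection of the $G$-stable primes containing $F$.
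\end{lem}

\begin{proof}
It suffices to show that $\Fp'=\bigcap_{\gamma \in G}\gamma\Fp$ is prime
whenever $\Fp$ is prime. By localization, we may assume that the action on $B$
is rational. Let $f,g \notin \Fp'$. For large $J$, the conditions
$\gamma f \notin \Fp$ and $\gamma g \notin \Fp$ define nonempty open subsets of
the irreducible variety $G_{J}$. These subsets meet, and so $fg \notin \Fp'$.
\end{proof}

The proof of the main theorem rests on the next proposition.

\begin{prop}\label{prop:key}
Let $B$ be a $G$-domain, and let $P \subset B \otimes R$ be a $G$-stable prime
with $P \cap B=0$. There exist a finite set $F \subset P$ and an element
$h \notin P$ with the following properties.

{\rm (a)} Every $G$-stable prime that contains $F$ but not $h$ contains $P$.

{\rm (b)} The algebra $(B \otimes R)/P$ becomes flat over $B$ when the
$G$-orbit of $h$ is inverted.
\end{prop}

For minuscule weights this is Lemma~\ref{lem:ritt} below. The general case is
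proved in \S\ref{sec:zero}.

\subsection{The case of minuscule weights.}

\begin{lem}\label{lem:ritt}
{\rm (1)} Proposition~\ref{prop:key} holds if all the $\lambda^{a}$ are
minuscule.

{\rm (2)} If all the $\lambda^{a}$ are zero, it also holds with $L$ in place of
$G$, for any $k$-domain $B$ with a smooth action of $L$.
\end{lem}

\begin{proof}
Let $\Gamma$ be $G$ in case (1), and $L$ in case (2). We view $B \otimes R$ as
a polynomial ring over $B$. Its variables are the tensor products of a vector
$x_{\mu} \in V(\lambda^{a})$ with $d_{a}$ basis vectors of $V$.

We encode a variable by $a$ and a finite subset of $\Omega \times \Theta$,
where
\[
\Theta=\{\mathrm{flip}\} \sqcup
\bigl(\{1,\dots,\max_{a}d_{a}\} \times \{+,-,0\}\bigr).
\]
The subset records the flips of $\mu$ and the basis vector in each tensor
position. We well-order the variables first by $a$ and then by $<$. The
\emph{leader} of $f \notin B$ is the largest variable occurring in $f$. Its
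\emph{initial} is the leading coefficient of $f$ as a polynomial in the leader.

For variables, write $v \preceq v'$ if they have the same $a$, their numbers of
flips have the same parity on each component, and their subsets satisfy
$\preceq$. This is a well-quasi-order by Lemma~\ref{lem:higman}.

\begin{claim*}
If $v \preceq v'$, there is a ring endomorphism $\tau$ with the following two
properties. It agrees with an element of $\Gamma$ on every finite subset. If
$f$ has leader $v$, degree $e$ in $v$, and initial $I$, then $\tau f$ has
leader $v'$, degree $e$ in $v'$, and initial in $k^{\times}\tau(I)$.
\end{claim*}

\noindent{\it Proof of Claim.}
Take $\pi$ as in the definition of $\preceq$. The set
$z=v' \setminus \pi(v)$ lies over $\Omega \setminus \pi(\Omega)$. It consists
of flips, since $v$ and $v'$ both have $d_{a}$ tensor entries. On each
component, $z$ has an even number of flips, and in type $\mathsf{A}$ half of
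them are upward. We can therefore group them into pairs $\{i,j\}$ such that
flipping both adds a root $\alpha=\pm\ve_{i}\pm\ve_{j}$ with
$\pair{\lambda^{a}}{\alpha^{\vee}}=-1$. Let $\alpha_{1},\dots,\alpha_{n}$ be
these roots, and set
\[
\tau=u_{\alpha_{1}}(1) \cdots u_{\alpha_{n}}(1)\,\pi.
\]
In case (2) there are no flips, and $\tau=\pi$. The first property follows from
\eqref{eq:local}.

Let $w$ be a variable in the $a$-th summand. The indices of the $\alpha_{l}$
do not occur in $\pi(w)$. Hence each $u_{\alpha_{l}}(1)$ fixes the factor in
$V^{\otimes d_{a}}$, and acts on the factor in $V(\lambda^{a})$ by
\eqref{eq:root}. It follows that $\tau w$ is a nonzero multiple of the variable
$\pi(w) \cup z$, plus a combination of smaller variables. The map
$w \mapsto \pi(w) \cup z$ is strictly increasing, and it sends $v$ to $v'$.
Moreover, $\tau$ preserves $B$ and each of the earlier summands. The second
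property follows. \hfill$\blacksquare$

\medskip

For a variable $v$, let $\delta(v)$ be the least degree in $v$ of an element of
$P$ with leader $v$ and initial outside $P$. Put $\delta(v)=\infty$ if there is
no such element. Deleting top terms whose coefficients lie in $P$, we see the
following.
\begin{itemize}
\item[$(*)$] Suppose that $f \in P$ involves only variables $\le v$, and has
degree less than $\delta(v)$ in $v$. Then all its coefficients with respect to
$v$ lie in $P$.
\end{itemize}

The pairs $(v,\delta(v))$ with $\delta(v)<\infty$ are well-quasi-ordered by the
product of $\preceq$ and $\le$. So there are $v_{1},\dots,v_{n}$ such that
every $v$ with $\delta(v)<\infty$ satisfies $v_{l} \preceq v$ and
$\delta(v_{l}) \le \delta(v)$ for some $l$. Choose $f_{l} \in P$ realizing
$\delta(v_{l})$. Let $F$ be the set of the $f_{l}$, and let $h \notin P$ be the
product of their initials. By the claim, each $v$ with $\delta(v)<\infty$ is
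the leader of some $f_{v} \in \Gamma \cdot F$ of degree $\delta(v)$ in $v$,
whose initial $I_{v}$ divides an element of $\Gamma \cdot h$.

Let $Q$ be a $\Gamma$-stable prime with $F \subset Q$ and $h \notin Q$. We show
that every $f \in P$ lies in $Q$, by induction on its leader $v$. If
$\delta(v)=\infty$, this follows from $(*)$. Otherwise, division gives
$I_{v}^{e}f=gf_{v}+f'$, where $f' \in P$ has degree less than $\delta(v)$ in
$v$. Then $f' \in Q$ by $(*)$ and induction. Since $f_{v} \in Q$ and
$I_{v} \notin Q$, we get $f \in Q$. This proves (a).

Put $C=(B \otimes R)/P$. Let $E_{<v}$ be the subring of $\Frac C$ generated by
$B$, the variables $w<v$, and the corresponding elements $I_{w}^{-1}$. Define
$E_{\le v}$ in the same way. By $(*)$, the ring $E_{\le v}$ is the polynomial
ring $E_{<v}[v]$ if $\delta(v)=\infty$. Otherwise it is
$E_{<v}[I_{v}^{-1}][v]/(f_{v})$, which is free over $E_{<v}[I_{v}^{-1}]$. By
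transfinite induction, all these rings and their union are flat over $B$. The
ring in (b) is a localization of this union.
\end{proof}

\subsection{A basis theorem over stable fields.}

\begin{cor}\label{cor:acc}
Let $K$ be a $G$-domain that is a field, for instance $K=k$. Every $G$-stable
radical ideal of $K \otimes R$ equals $\{F\}$ for a finite set $F$. In
particular, these ideals satisfy the ascending chain condition.
\end{cor}

\begin{proof}
Suppose not, and use Zorn's lemma to choose a maximal counterexample $P$. For
$f \notin P$, maximality gives a finite set $F_{f} \subset P$ with
$\{P \cup f\}=\{F_{f} \cup f\}$. Thus every $G$-stable prime containing $F_{f}$
and $f$ contains $P$.

If $fg \in P$ with $f,g \notin P$, then Lemma~\ref{lem:core} gives
$P=\{F_{f} \cup F_{g} \cup fg\}$, a contradiction. Hence $P$ is prime. Take $F$
and $h$ from Proposition~\ref{prop:key}. A $G$-stable prime containing
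$F \cup F_{h}$ contains $P$, whether or not it contains $h$. So
$P=\{F \cup F_{h}\}$, which is again a contradiction.
\end{proof}

\section{Noetherianity of infinite powers.}
\label{sec:powers}

\subsection{The main theorem.}

Let $M$ be a $G$-module, and $R=\Sym(M)$. An injection
$\{1,\dots,m\} \to \{1,\dots,m'\}$ induces a homomorphism
$R^{\otimes m} \to R^{\otimes m'}$. A \emph{system} is a sequence of $G$-stable
radical ideals $\Fa(m) \subset R^{\otimes m}$, $m \ge 1$, such that all these
homomorphisms send $\Fa(m)$ into $\Fa(m')$. Let $\FS$ be the group of finitary
permutations of $\BN$.

\begin{thm}\label{thm:main}
Let $M$ be a subquotient of a standard module. Then every ascending chain of
systems terminates. Consequently, $(M^{*})^{\BN}$ is Noetherian up to
$\FS \times G$.
\end{thm}

\begin{proof}
A closed $\FS \times G$-stable subset is determined by the system of its
equations in the first $m$ terms, $m \ge 1$. So the second assertion follows
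from the first. Systems for a quotient of $M$ give systems for $M$ by taking
preimages. Systems for a submodule give systems for $M$ by extension, since an
extension of polynomial rings preserves radical ideals and strict inclusions.
We may therefore assume that $M$ is standard.

Suppose that $\Fa_{1} \subsetneq \Fa_{2} \subsetneq \cdots$ are systems. For
each $s$, use Lemma~\ref{lem:core} to choose $m_{s}$, an element
$f_{s} \in \Fa_{s+1}(m_{s})$, and a $G$-stable prime
$\Fp_{s} \supset \Fa_{s}(m_{s})$ with $f_{s} \notin \Fp_{s}$. Put
$D_{s}=R^{\otimes m_{s}}/\Fp_{s}$.

We add a coordinate that distinguishes the terms of a tuple. Let
$\ti{R}=R[t]=\Sym(M \oplus k)$, and fix distinct elements $c_{1},c_{2},\dots$
of $k$. For $1 \le i \le m_{s}$, let $\xi_{s,i}:\ti{R} \to D_{s}$ be the
equivariant homomorphism that sends $R$ to the $i$-th tensor factor and $t$ to
$c_{i}$. Let $\Sigma_{s}$ be the set of these $m_{s}$ homomorphisms.

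Fix a nonprincipal ultrafilter on the indices $s$; the words ``almost all''
refer to it. Let $\Sigma$ be the ultraproduct of the $\Sigma_{s}$. Each
$\xi \in \Sigma$ is an equivariant homomorphism from $\ti{R}$ to the
ultraproduct of the $D_{s}$, which is a domain. Let $D$ be the subalgebra
generated by the images of all $\xi \in \Sigma$. It is an equivariant quotient
of a tensor product of copies of $\ti{R}$, so it is a $G$-domain. Put
$K=\Frac D$, and extend each $\xi$ to a $K$-linear map
$K \otimes \ti{R} \to K$.

The intersection $\mathfrak{J}$ of the kernels of these maps is $G$-stable and
radical. By Corollary~\ref{cor:acc}, we have $\mathfrak{J}=\{F\}$ for a finite
set $F$, which we may take inside $D \otimes \ti{R}$. Choose
$\xi^{1},\dots,\xi^{n} \in \Sigma$ such that the subalgebra $B \subset D$
generated by their images contains the coefficients of $F$. Then
$B=\ti{R}^{\otimes n}/\Fb$ is a $G$-domain.

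\begin{claim*}
Let $\Fc$ be a $G$-stable radical ideal of $B \otimes \ti{R}$. There is a
nonzero $b \in B$ with the following property. For every $G$-stable prime
$Q \supset \Fc$ with $b \notin Q$, the homomorphism
\[
(B \otimes \ti{R})/\Fc \longrightarrow \Frac\bigl((B \otimes \ti{R})/Q\bigr)
\]
factors through a flat $B$-algebra.
\end{claim*}

\noindent{\it Proof of Claim.}
The ring $B \otimes \ti{R}$ is a quotient of
$\Sym\bigl((M \oplus k)^{\oplus(n+1)}\bigr)$. By Corollary~\ref{cor:acc}, we
may thus assume the claim for all strictly larger ideals.

If $\Fc \cap B \ne 0$, take any nonzero $b \in \Fc \cap B$. If $fg \in \Fc$
with $f,g \notin \Fc$, take the product of the elements attached to
$\{\Fc \cup f\}$ and $\{\Fc \cup g\}$. In the remaining case, $\Fc$ is prime
and $\Fc \cap B=0$. Take $h$ from Proposition~\ref{prop:key}, and let $b$ be
the element attached to $\{\Fc \cup h\}$. This deals with the primes $Q$ that
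contain $h$. Any other $Q$ misses the orbit of $h$, and then
Proposition~\ref{prop:key}\,(b) applies. \hfill$\blacksquare$

\medskip

Let $b$ be given by the claim for the ideal $\Fc=\{F\}$ of
$B \otimes \ti{R}$. The following statements hold for almost all $s$.
\begin{enumerate}
\item[(i)] The $s$-th components of $\xi^{1},\dots,\xi^{n}$ annihilate $\Fb$,
and so define an equivariant homomorphism $\beta_{s}:B \to D_{s}$.
\item[(ii)] $\beta_{s}(b) \ne 0$.
\item[(iii)] $(\beta_{s} \otimes \xi_{s,i})(F)=0$ for all $1 \le i \le m_{s}$.
\end{enumerate}
Indeed, Corollary~\ref{cor:acc} gives $\Fb=\{F'\}$ with $F'$ finite. The set
$F'$ is annihilated for almost all $s$, and the kernel in question is a
$G$-stable prime; this proves (i). Statement (ii) holds because $b$ is
represented by the sequence $(\beta_{s}(b))_{s}$. If (iii) failed for almost
all $s$, a choice of offending indices would define an element of $\Sigma$ that
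does not annihilate the finite set $F$.

Fix an $s$ satisfying (i)--(iii), and put $m=m_{s}$. By the claim, each
$\beta_{s} \otimes \xi_{s,i}$ factors through a flat $B$-algebra $E_{i}$ in
which $G \cdot F$ vanishes. Hence
\begin{equation}\label{eq:eval}
\beta_{s} \otimes \xi_{s,1} \otimes \dots \otimes \xi_{s,m}:
B \otimes \ti{R}^{\otimes m} \longrightarrow \Frac D_{s}
\end{equation}
factors through the flat $B$-algebra
$E=E_{1} \otimes_{B} \dots \otimes_{B} E_{m}$. Now set
\[
f=f_{s} \cdot \prod_{1 \le i<j \le m}(t_{i}-t_{j}) \in \ti{R}^{\otimes m}.
\]
For $s'>s$, the element $f$ vanishes at every $m$-tuple from $\Sigma_{s'}$. If
two entries coincide, the product vanishes. If they are distinct, then $f_{s}$
is sent into $\Fa_{s'}(m_{s'}) \subset \Fp_{s'}$. Therefore $f$ vanishes on
$\Sigma^{m}$.

The algebra $(K \otimes \ti{R})/\mathfrak{J}$ consists of $K$-valued functions
on $\Sigma$. Its $m$-th tensor power over $K$ therefore embeds in the functions
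on $\Sigma^{m}$. It follows that $f$ lies in the ideal of
$K \otimes \ti{R}^{\otimes m}$ generated by the $m$ copies of $\mathfrak{J}$.
So some power $f^{e}$ lies in the ideal generated by the $m$ copies of
$G \cdot F$.

These generators have coefficients in $B$. Apply a $\Frac B$-linear projection
$K \to \Frac B$ to the coefficients, and clear denominators. We obtain a
nonzero $b' \in B$ such that $b'f^{e}$ lies in the ideal of
$B \otimes \ti{R}^{\otimes m}$ with the same generators. Hence $b'f^{e}=0$ in
$E$. Since $E$ is flat over the domain $B$, we get $f^{e}=0$ in $E$. Thus
\eqref{eq:eval} annihilates $f$. But the image of $f$ is the class of
$f_{s}\prod_{i<j}(c_{i}-c_{j})$ in $D_{s}$, which is nonzero. This
contradiction proves the theorem.
\end{proof}

The next corollary contains the answers to the two questions from \cite{Da}.

\begin{cor}
In every characteristic, $(M^{*})^{\BN}$ is Noetherian up to $\FS \times G$ in
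each of the following cases.

{\rm (1)} $G=Spin_{\infty}$, and $M$ is a finite sum of half-spin modules.

{\rm (2)} $G=GL_{\infty}$, and $M$ is a finite sum of infinite wedges.

{\rm (3)} $G$ is a finite product of the groups $GL_{\infty}$, $O_{\infty}$,
$Sp_{\infty}$, and $M$ is a subquotient of a finite sum of tensor powers of
$V$.
\end{cor}

\begin{proof}
All the extremal weights involved are minuscule. In (3), a subset stable under
$O_{\infty}$ is stable under $Spin_{\infty}$.
\end{proof}

\begin{rem}
Some hypothesis on $M$ is needed. In characteristic zero, the tensor square of
a half-spin module is an infinite direct sum (cf.\ \cite[\S4.4]{NS}), so its
dual is not Noetherian even as a single copy. We make no assertion about
nonradical ideals, or about nonminuscule weights in positive characteristic.
\end{rem}

\subsection{A Helly-type theorem in finite rank.}

Suppose that $\Omega$ has one component. In type $\mathsf{A}$, take
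$\Omega=\BZ$ and $J_{n}=[-n,n]$. In the other types, take
$\Omega=\BZ_{\ge 0}$ and $J_{n}=[0,n]$. The simple roots are the
$\ve_{j}-\ve_{j-1}$, together with $\ve_{0}$, $2\ve_{0}$, or $\ve_{0}+\ve_{1}$
in type $\mathsf{B}$, $\mathsf{C}$, or $\mathsf{D}$, respectively.

Let $\lambda$ be bounded and dominant, and minuscule if
$\operatorname{char}k>0$. For $n \ge 3$, write $G_{n}=G_{J_{n}}$ and
$V_{n}=V_{J_{n}}(\lambda)$. The subspace $V_{n}$ is a sum of weight spaces of
$V(\lambda)$, and we let $p_{n}$ be the projection onto it along the others.

\begin{thm}\label{thm:finite}
For $n \ge 3$ and $m \ge 1$, let $X_{n,m} \subset V_{n}^{m}$ be a closed subset
stable under the diagonal action of $k^{\times} \times G_{n}$. Assume that
$p_{n}(X_{n+1,m}) \subset X_{n,m}$. Assume also that every subtuple of length
$l$ of a point of $X_{n,m}$, taken in any order, lies in $X_{n,l}$. Then there
is an $N$ such that, for all $n,m \ge N$, a tuple $x \in V_{n}^{m}$ lies in
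$X_{n,m}$ if and only if
\begin{equation}\label{eq:test}
\bigl(p_{N}(gx_{i_{1}}),\dots,p_{N}(gx_{i_{N}})\bigr) \in X_{N,N}
\end{equation}
for all $g \in G_{n}$ and all distinct $i_{1},\dots,i_{N}$.
\end{thm}

\begin{proof}
The inverse limit $\widehat{V}$ of the $V_{n}$ is the dual of $V(-\lambda)$,
and it contains $V(\lambda)$. Let $Y_{N}(m) \subset \widehat{V}^{m}$ consist of
those $y$ such that $p_{N}(gy') \in X_{N,l}$ for all $g \in G$ and all
subtuples $y'$ of $y$ of length $l \le N$. The vanishing ideals of these sets
form an ascending chain of systems. By Theorem~\ref{thm:main}, it is constant
from some $N$ on. Hence $p_{n}(Y_{N}(m)) \subset X_{n,m}$ for all $n$ and $m$.

Condition \eqref{eq:test} is clearly necessary. Suppose that it holds for $x$.
Let $n' \ge n$, and let $\mathbf{B}^{\pm}$ be the standard opposite Borel
subgroups of $G_{n'}$. The root subgroups of $\mathbf{B}^{+}$ outside $G_{n}$
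act trivially on $V_{n}$, because $\lambda$ is the highest weight. So each
element of $\mathbf{B}^{+}$ acts on $V_{n}$ as an element of
$k^{\times}G_{n}$. Dually, $p_{N}b \in k^{\times}G_{N}\,p_{N}$ for
$b \in \mathbf{B}^{-}$. Thus \eqref{eq:test} holds for all
$g \in \mathbf{B}^{-}\mathbf{B}^{+}$, and by density for all $g \in G_{n'}$.
Therefore $x \in Y_{N}(m)$, and $x=p_{n}(x) \in X_{n,m}$.
\end{proof}

\begin{rem}
By the same density argument, $p_{n}$ preserves the cones over the highest
weight orbits. So the theorem applies to the closure of the set of tuples
$(c_{1}y+z_{1},\dots,c_{m}y+z_{m})$, where $y \in V_{n}$, $c_{i} \in k$, and
each $z_{i}$ is a sum of at most $q$ points of the cone, for a fixed $q$. These
varieties are therefore cut out by equations whose degree is bounded
independently of $n$ and $m$, for $n,m \ge N$. The proof gives no explicit
value for $N$.
\end{rem}

\section{Proof of Proposition~\ref{prop:key}.}
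\label{sec:zero}

By Lemma~\ref{lem:ritt}, we may assume that $\operatorname{char}k=0$. The Lie
algebra $\Fg$ of $G$ acts on $B \otimes R$ by derivations, and it preserves
every $G$-stable ideal.

\subsection{A filtration of the module.}

The module $V(\lambda) \otimes V^{\otimes d}$ is generated by
$v_{\lambda} \otimes V^{\otimes d}$, and finitely many basis tensors generate
the latter space under $L$. So $M$ is generated by a finite-dimensional space
$M_{0}$ spanned by weight vectors. After enlarging $\Omega_{0}$, we may assume
that $L$ fixes $M_{0}$ pointwise.

Put $M_{e}=U_{e}(\Fg)M_{0}$, where $U_{e}(\Fg)$ is the standard filtration of
the enveloping algebra, and put $M_{-1}=0$. Then
$\gr M=\bigoplus_{e}M_{e}/M_{e-1}$ is a $\Sym(\Fg)$-module generated by
$M_{0}$. Since $\Fg$ is a quotient of $V \otimes V$, each $M_{e}$ is an
$L$-equivariant quotient of a finite sum of tensor powers of $V$. Fix an
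integer $N \ge 1$ that bounds the absolute values of the coordinates of all
weights of $M$.

Consider one component, with Lie algebra $\Fg'$ and natural module $V'$. Let
$U$ be a space of dimension $\ell$. In types $\mathsf{B}$ and $\mathsf{D}$, put
$Z=V' \otimes U$ and $H=O(U)$. In type $\mathsf{C}$, put $Z=V' \otimes U$ and
$H=Sp(U)$. In type $\mathsf{A}$, put
$Z=(V'^{+} \otimes U) \oplus (V'^{-} \otimes U^{*})$ and $H=GL(U)$.

In each case, $Z$ has a nondegenerate symmetric form preserved by $\Fg'$ and
$H$, and $(\bigwedge^{2}Z)^{H} \cong \Fg'$. By the first fundamental theorem of
invariant theory \cite[Theorem~2]{Ho}, this space generates the algebra
$(\bigwedge Z)^{H}$. We obtain a surjection
\[
\theta_{\ell}:\Sym(\Fg') \longrightarrow (\textstyle\bigwedge Z)^{H}.
\]
It is the associated graded map of the homomorphism $\phi_{\ell}$ from
$U(\Fg')$ to the even $H$-invariant part of the Clifford algebra $\Cl(Z)$.

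\begin{lem}\label{lem:howe}
Let $\ell=2N$ in types $\mathsf{A}$, $\mathsf{C}$, and $\ell=2N+1$ in types
$\mathsf{B}$, $\mathsf{D}$. Then $\ker\theta_{\ell}$ annihilates $\gr M$.
\end{lem}

\begin{proof}
Write $M=M' \oplus M''$, where the weights of $M'$ are integral on our
component and those of $M''$ are half-integral. The filtration respects this
decomposition. Let $J$ be a large finite subset of the component.

If $\ell=2N$, then $Z_{J}$ is the sum of two isotropic $\Fg'_{J}$-submodules,
each isomorphic to $(V'_{J})^{\oplus N}$. So the spin module of $\Cl(Z_{J})$
restricts to $(\bigwedge V'_{J})^{\otimes N}$. Every dominant weight with
integer coordinates in $[-N,N]$ is a sum of $N$ dominant weights with
coordinates in $\{0,\pm1\}$. Each of those is the weight of a highest weight
vector in $\bigwedge V'_{J}$. Hence every simple $\Fg'_{J}$-constituent of $M'$
occurs in the spin module, and $\ker\phi_{2N}$ annihilates $M'$.

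If $\ell=2N+1$, there is an extra summand $V'_{J}$ in $Z_{J}$. It contributes a
spin or half-spin module of $\Fg'_{J}$ as an additional tensor factor. The same
argument then shows that $\ker\phi_{2N+1}$ annihilates $M''$.

Let $z \in \ker\theta_{\ell}$ be homogeneous of degree $e$, and lift it to
$u \in U_{e}(\Fg')$. Then $\phi_{\ell}(u)$ is even and invariant, and has
filtration degree at most $2e-2$. Since $\theta_{\ell}$ is surjective, we can
change $u$ by an element of $U_{e-1}(\Fg')$ so that $\phi_{\ell}(u)=0$. Thus
$\ker\theta_{2N}$ annihilates $\gr M'$, and $\ker\theta_{2N+1}$ annihilates
$\gr M''$. Finally, projecting away the extra summand $V'$ shows that
$\ker\theta_{2N+1} \subset \ker\theta_{2N}$.
\end{proof}

From now on, $Z$ is the direct sum of these spaces over all components, and $H$
is the product of the groups. Put $T=\bigwedge Z$ and $A=T^{H}$. By
Lemma~\ref{lem:howe}, $\gr M$ is an $L$-equivariant quotient of the $A$-module
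$A \otimes M_{0}$.

\subsection{Stable submodules of the associated graded module.}

\begin{lem}\label{lem:linear}
Let $D$ be a $k$-domain with a smooth action of $L$, and let $\CN$ be an
$L$-stable $D \otimes A$-submodule of $D \otimes \gr M$.

{\rm (1)} If $D$ is a field, then $\CN$ is generated by the $L$-orbits of
finitely many elements.

{\rm (2)} There is a nonzero $h \in D$ such that $(D \otimes \gr M)/\CN$
becomes projective when the $L$-orbit of $h$ is inverted in $D$.
\end{lem}

\begin{proof}
Taking preimages, we may replace $\gr M$ by $A \otimes M_{0}$. Put
$\ti{\CN}=T\CN \subset D \otimes T \otimes M_{0}$. The group $H$ is reductive,
and the Reynolds operator $\rho:T \to A$ is $A$-linear. Hence
$\rho(\ti{\CN})=\CN$, and $(D \otimes A \otimes M_{0})/\CN$ is a direct summand
of the $D$-module $(D \otimes T \otimes M_{0})/\ti{\CN}$.

The space $Z$ has a basis indexed by a $\Pi$-stable subset of
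$\Omega \times \Theta$, for a finite set $\Theta$. So a monomial of
$T \otimes M_{0}$ is a finite subset of $\Omega \times \Theta$, labelled by a
basis vector of $M_{0}$. We order monomials by their label and then by $<$.

By Lemma~\ref{lem:higman}, there are $z_{1},\dots,z_{n} \in \ti{\CN}$, with
leading monomials $w_{1},\dots,w_{n}$, such that the following holds. Every
leading monomial $w$ of an element of $\ti{\CN}$ equals $\pm w'\pi(w_{l})$ for
some $l$, some $\pi \in \Pi$, and some monomial $w' \in T$. Let $h_{l}$ be the
leading coefficient of $z_{l}$. Then $w'\pi(z_{l}) \in \ti{\CN}$ has leading
monomial $w$ and leading coefficient $\pm\pi(h_{l})$.

Invert the $L$-orbit of $h=h_{1} \cdots h_{n}$. All these leading coefficients
become units. Since $<$ is a well-order, the elements $w'\pi(z_{l})$ span the
localization of $\ti{\CN}$. The monomials that are not leading monomials of
$\ti{\CN}$ form a basis of the localized quotient. This proves (2).

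For (1), choose a finite set $Y \subset \CN$ with $z_{l} \in TY$ for all $l$.
Then $L \cdot Y$ generates $\ti{\CN}$ over $D \otimes T$. Applying $\rho$, we
see that it generates $\CN$ over $D \otimes A$.
\end{proof}

\subsection{End of the proof.}

Put $R_{e}=B \otimes \Sym(M_{e})$ and $C=(B \otimes R)/P$, and let $C_{e}$ be
the image of $R_{e}$ in $C$. For $f \in R_{e}$, define its \emph{symbol} by
\[
\sigma_{e}(f)=\sum_{y}\frac{\partial f}{\partial y} \otimes y
\ \in\ C_{e} \otimes (M_{e}/M_{e-1}),
\]
where $y$ runs over a basis of $M_{e}$. For $x_{1},\dots,x_{n} \in \Fg$ with
$n \ge 1$, the Leibniz rule and induction on $n$ give
\begin{equation}\label{eq:prolong}
x_{1} \cdots x_{n}f \ \in\
\sum_{y}\frac{\partial f}{\partial y}\,(x_{1} \cdots x_{n}y)+R_{e+n-1}.
\end{equation}
In particular, $\sigma_{e+1}(xf)=x\,\sigma_{e}(f)$ for $x \in \Fg$, where $x$
acts on the factor $\gr M$.

Let $\CN \subset \Frac(C) \otimes \gr M$ be the $\Frac(C)$-span of the symbols
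$\sigma_{e}(f)$, for all $e$ and all $f \in P \cap R_{e}$. It is a graded
$L$-stable $\Frac(C) \otimes A$-submodule. By Lemma~\ref{lem:linear}\,(1), it
is generated in degrees at most $e_{0}$, for some $e_{0}$. Let
$\CN' \subset C_{e_{0}} \otimes \gr M$ be the $C_{e_{0}} \otimes A$-submodule
generated by the symbols of degree at most $e_{0}$. Then
\begin{equation}\label{eq:span}
\CN=\Frac(C)\,\CN'.
\end{equation}

Apply Lemma~\ref{lem:linear}\,(2) to $\CN'$, and lift the resulting element to
$h' \in R_{e_{0}} \setminus P$. Next write $M_{e_{0}}$ as a quotient of a sum
of tensor powers of $V$, and apply Lemma~\ref{lem:ritt}\,(2) to the preimage of
$P \cap R_{e_{0}}$. This gives a finite set $F \subset P \cap R_{e_{0}}$ and an
element $h'' \in R_{e_{0}} \setminus P$. Put $h=h'h''$, and let
$S \subset R_{e_{0}}$ be the multiplicative set generated by $L \cdot h$. Then
$S^{-1}C_{e_{0}}$ is flat over $B$. Moreover, every $G$-stable prime that
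contains $F$ but not $h$ contains $P \cap R_{e_{0}}$.

Let $e>e_{0}$, and put $E=S^{-1}C_{e-1}$. Choose a complement $Y$ of $M_{e-1}$
in $M_{e}$, and identify it with $M_{e}/M_{e-1}$. Then $S^{-1}C_{e}$ is a
quotient of $E \otimes \Sym(Y)$. Let $\CL$ be the $E$-span, in the latter ring,
of the elements
\begin{equation}\label{eq:equations}
x_{1} \cdots x_{e-e'}f \qquad
(e' \le e_{0},\ f \in P \cap R_{e'},\ x_{i} \in \Fg).
\end{equation}

\begin{claim*}
We have $S^{-1}C_{e}=(E \otimes \Sym(Y))/(\CL)$, and this ring is the symmetric
algebra of a projective $E$-module.
\end{claim*}

\noindent{\it Proof of Claim.}
By \eqref{eq:prolong}, the elements of $\CL$ have degree at most one in $Y$,
and their linear parts form the module $E\,\CN'_{e}$. The module $\CL$ vanishes
in $S^{-1}C_{e} \supset E$, so $\CL \cap E=0$. Hence taking linear parts is an
isomorphism $\CL \to E\,\CN'_{e}$. By the choice of $h'$, the module
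$E\,\CN'_{e}$ is a direct summand of $E \otimes Y$. Thus
$E'=(E \otimes \Sym(Y))/(\CL)$ is the symmetric algebra of a projective
$E$-module.

It remains to show that $E' \to S^{-1}C_{e}$ is injective. Since $E'$ is
torsion-free over $E$, we may check this over $\Frac E$. Choose linearly
independent vectors $y_{i} \in Y$ whose $\Frac(E)$-span is a complement of
$\Frac(E)\,\CN'_{e}$. Then $\Frac(E) \otimes_{E} E'$ is the polynomial ring in
the $y_{i}$.

Suppose that $f$ is a nonzero polynomial of least degree in the kernel. After
clearing denominators, we may lift it to an element of $P \cap R_{e}$. Its
symbol $\sum_{i}(\partial f/\partial y_{i}) \otimes y_{i}$ lies in
$\Frac(C)\,\CN'_{e}$ by \eqref{eq:span}, and is therefore zero. So every
$\partial f/\partial y_{i}$ lies in the kernel, and is the zero polynomial by
minimality. As $\operatorname{char}k=0$, the polynomial $f$ is a nonzero
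constant, which cannot lie in the kernel. \hfill$\blacksquare$

\medskip

By the claim, $S^{-1}C_{e}$ is flat over $S^{-1}C_{e-1}$ for all $e>e_{0}$.
Hence $S^{-1}C=\bigcup_{e}S^{-1}C_{e}$ is flat over $B$. A further localization
gives part (b).

For part (a), let $Q$ be a $G$-stable prime that contains $F$ but not $h$. It
misses $S$ and contains $P \cap R_{e_{0}}$. Being stable under $\Fg$, it also
contains all the elements \eqref{eq:equations}. Suppose that $Q$ contains
$P \cap R_{e-1}$, where $e>e_{0}$. Then the map
$R_{e} \to \Frac((B \otimes R)/Q)$ factors through
$(E \otimes \Sym(Y))/(\CL)=S^{-1}C_{e}$, so $Q$ contains $P \cap R_{e}$. By
induction, $P \subset Q$. This establishes Proposition~\ref{prop:key}, and with
it Theorems~\ref{thm:main} and \ref{thm:finite}. \qed

\end{document}
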